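\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\times}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Explicit Sasakian Smale-Barden manifolds]{Explicit Sasakian Smale-Barden manifolds attaining the torsion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mu\~noz: there are spin and non-spin K-contact Smale-Barden manifolds
which attain Koll\'ar's bound on the torsion of the second homology, with isotropy surfaces of genus at most $2$.
Our manifolds are torus quotients of explicit complete intersections, and their topology is read from the equations.
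They are Sasakian, and their second Betti number and the genus can be any positive integers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem in \cite{BG} is to decide which closed manifolds carry a Sasakian structure, or at least a K-contact one.
It takes a concrete form for closed simply connected $5$-manifolds, the \emph{Smale-Barden manifolds}, because these are
determined by their second homology and their second Stiefel-Whitney class \cite{B,S}. For such $M$, write
 $$
 H_2(M,\ZZ)=\ZZ^k\oplus\big(\mathop{\oplus}_{p,i}\ZZ_{p^i}^{c(p^i)}\big),
 $$
where $p$ runs over the primes, and set
 $$
 \mathbf{t}(M)=\max_p\,\#\{i\,|\,c(p^i)>0\},\qquad \mathbf{c}(M)=\tfrac12\max_{p,i}\,c(p^i).
 $$

A K-contact structure is \emph{quasi-regular} if its Reeb flow is a circle action. The orbit space $X$ is then a symplectic
$4$-orbifold, and an isotropy surface of genus $g$ and multiplicity $m$ contributes $\ZZ_m^{2g}$ to $H_2(M,\ZZ)$.
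Koll\'ar \cite{K} showed that $\mathbf{t}(M)\leq k+1$. Equality requires $b_2(X)$ disjoint surfaces of positive genus in $X$.
Such configurations were found in \cite{MRT,CMRV} with genera at most $3$, and Mu\~noz lowered this to $2$.

\begin{theorem}[{\cite[Theorem 1]{M}}]\label{thm:main}
Both among spin and among non-spin Smale-Barden manifolds, there is a quasi-regular K-contact manifold $M$ with
$\mathbf{t}(M)=b_2(M)+1$ and $\mathbf{c}(M)=2$.
\end{theorem}

The proof in \cite{M} extends the Gompf sum to orbifolds and uses it to build a symplectic orbifold with $b_2=16$. It then
develops Seifert bundles over singular orbifolds and computes an orbifold fundamental group. The closest later work is that of
Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite[Section 3]{CMST}. They blow up a pencil of plane curves with a single base point and
contract a chain of rational curves. With the Seifert theory of \cite{M}, this gives Sasakian manifolds with $\mathbf{t}=b_2+1$
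and $\mathbf{c}=1$. That statement does not address $w_2$, and the genera of plane curves skip the value $2$.
The K-contact non-Sasakian manifolds of \cite{M2,MR} also attain the bound, with much larger genera.

We shall prove the following stronger result directly.

\begin{theorem}\label{thm:main2}
Let $k,g\geq 1$, and let $m_0,\ldots,m_k>1$ be odd integers with $\gcd(m_0,2g+1)=1$. There are a spin and a non-spin
Smale-Barden manifold $M$, each with a quasi-regular Sasakian structure, such that
 $$
 H_2(M,\ZZ)=\ZZ^k\oplus\big(\mathop{\oplus}_{i=0}^k\ZZ_{m_i}^{2g}\big).
 $$
\end{theorem}

Sasakian structures are K-contact, so Theorem \ref{thm:main} is the case $g=2$, $m_i=3^{i+1}$. We obtain it for every
$b_2(M)\geq 1$, including the value $15$ of \cite{M}. Our $\mathbf{c}(M)$ is the maximal genus, normalized as in \cite{CMST}.
The formula in \cite{M} omits the factor $\frac12$, and that reading is covered by $g=1$, $m_i=5^{i+1}$.
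The auxiliary orbifold of \cite[Theorem 2]{M}, which mixes genera $1$ and $2$, is neither needed nor reproduced.

The idea of a pencil with one base point is taken from \cite{CMST}. We use the hyperelliptic pencil $y^2-x^{2g+1}=\text{const}$.
Instead of constructing an orbifold and then a Seifert bundle over it, we write equations for a torus bundle over $M$, in the
manner of Cox rings \cite{ADHL}. One exponent in the equations decides whether $M$ is spin.
Apart from basic topology, we quote only K\"ahler reduction and the Boothby-Wang construction.

Section \ref{sec:equations} gives the equations, and Section \ref{sec:sasakian} defines $M$ and its Sasakian structure.
Sections \ref{sec:pi1}, \ref{sec:homology} and \ref{sec:w2} compute $\pi_1(M)$, $H_2(M,\ZZ)$ and $w_2(M)$.

\section{A complete intersection with a torus action}\label{sec:equations}

Fix $k,g,m_0,\ldots,m_k$ as in Theorem \ref{thm:main2}, and $a\in\{1,2\}$. Put
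 $$
 n=2g+1,\qquad N=2n,\qquad d=m_0(1+akN),
 $$
and choose a prime $\ell>2kd$. Then $\gcd(d,N)=\gcd(m_0,N)=\gcd(\ell,Nd)=1$.

Take coordinates $x,y,z,u_0,\ldots,u_k,e_1,\ldots,e_k$ on $\CC^{2k+4}$, and write $E=(e_1\cdots e_k)^a$. Let $V$ be the set of
solutions of
 \begin{align}
 e_iu_i^{m_i}&=u_0^{m_0}-iz^N,\qquad i=1,\ldots,k, \label{eqn:1}\\
 y^2-x^n&=E^N(u_0^{m_0}+z^N), \label{eqn:2}
 \end{align}
which satisfy the open conditions
 \begin{equation}\label{eqn:open}
 (z,u_i)\neq 0,\qquad (x,y,e_i)\neq 0,\qquad i=1,\ldots,k.
 \end{equation}
Forgetting $x,y$ maps $V$ to the set $B\subset\CC^{2k+2}$ defined by \eqref{eqn:1} and the conditions $(z,u_i)\neq0$,
$1\leq i\leq k$. We denote by $f:B\to\CC$ the right hand side of \eqref{eqn:2}. The following is immediate on $B$, hence on $V$:
 \begin{itemize}
 \item[$(*)$] If $z=0$, then $u_1\cdots u_k\neq 0$. If $z\neq0$, then at most one of $u_0$, $e_1u_1,\ldots,e_ku_k$ vanishes.
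 \end{itemize}

\begin{lemma}\label{lem:smooth}
The equations have independent differentials along $B$ and $V$, which are thus complex manifolds of dimensions $k+2$ and $k+3$.
Moreover, $B$ is connected and simply connected.
\end{lemma}

\begin{proof}
On $B^*=B\cap\{u_1\cdots u_k\neq0\}$ we can solve \eqref{eqn:1} for the $e_i$. So $B^*\cong\CC^2\x(\CC^*)^k$, with coordinates
$z,u_0,u_1,\ldots,u_k$. At a point where $u_j=0$, $j\geq1$, the numbers $z$ and $u_i$, $i\neq j$, are non-zero by $(*)$.
Hence the Jacobian of \eqref{eqn:1} with respect to $z$ and the $e_i$, $i\neq j$, is invertible, and $u_0,\ldots,u_k,e_j$ are
local coordinates. Thus $B$ is smooth, and $B^*$ is the complement of a hypersurface. It follows that $B$ is connected and
$\pi_1(B^*)\to\pi_1(B)$ is onto. The group $\pi_1(B^*)=\ZZ^k$ is generated by small loops around the non-empty hypersurfaces
$\{u_j=0\}$, and these bound discs in $B$.

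The function $y^2-x^n-f$ on $\CC^2\x B$ has non-zero differential where $(x,y)\neq0$. At a point of $V$ with $x=y=0$ we have
$E\neq0$, so $u_0^{m_0}=-z^N$ and $e_iu_i^{m_i}=-(i+1)z^N$. By \eqref{eqn:open}, $z$ and all $u_i$ are non-zero. So the point
lies over $B^*$, and there $\partial f/\partial z=NE^Nz^{N-1}\neq0$.
\end{proof}

Let $G=(\CC^*)^{k+1}$, with coordinates $(s,t_1,\ldots,t_k)$, and let $T=(S^1)^{k+1}\subset G$. We let $G$ multiply the
coordinates by the following characters, where $1\leq i\leq k$ and $h=s^d\prod_{i=1}^k t_i^{am_i}$:
 \begin{equation}\label{eqn:weights}
 \begin{array}{c|c|c|c|c|c}
 x&y&z&u_0&u_i&e_i\\ \hline
 \rule{0pt}{14pt}h^2&h^n&s^{m_0}&s^N&t_i^{-1}&s^{Nm_0}t_i^{m_i}
 \end{array}
 \end{equation}
Then $Ez$ is multiplied by $h$, both sides of \eqref{eqn:1} by $s^{Nm_0}$, and both sides of \eqref{eqn:2} by $h^N$.
So $G$ acts on $V$. Consider
 $$
 \chi=s^\ell t_1\cdots t_k,\qquad K=T\cap\ker\chi.
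 $$
The group $K$ is a torus of dimension $k$, and $\chi$ identifies $T/K$ with $S^1$.

\begin{lemma}\label{lem:free}
$K$ acts freely on $V$.
\end{lemma}

\begin{proof}
Let $(s,t_1,\ldots,t_k)\in K$ fix a point. If $u_1\cdots u_k\neq0$, then all $t_i=1$, so $s^\ell=1$. If $z=0$, then $(x,y)\neq0$:
otherwise $E\neq 0$, and \eqref{eqn:2} and \eqref{eqn:1} would give $u_0=u_1=0$. So one of $x,y,z$ is non-zero, whence $s^{Nd}=1$
and $s=1$.

If $u_j=0$ for some $j\geq1$, then $z$, $u_0$ and the other $u_i$ are non-zero by $(*)$. Hence $s^{m_0}=s^N=1$, so $s=1$, and
$t_i=1$ for $i\neq j$. Now $\chi=1$ gives $t_j=1$.
\end{proof}

\section{A $5$-dimensional Sasakian manifold}\label{sec:sasakian}

Write $w_\nu$ for the coordinates of $\CC^{2k+4}$, and $\beta_\nu\in\ZZ^{k+1}$ for the exponent vectors of their characters
\eqref{eqn:weights}. Let $\beta=(\ell,1,\ldots,1)$ be that of $\chi$. The moment map of $T$ is $\mu(w)=\sum|w_\nu|^2\beta_\nu$.
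With $\rho=2|x|^2+n|y|^2$, the equation $\mu=\beta$ reads
 \begin{align}
 d\cdot\rho+m_0|z|^2+N|u_0|^2+Nm_0\sum_{i=1}^k|e_i|^2&=\ell, \label{eqn:mu0}\\
 m_i(a\rho+|e_i|^2)-|u_i|^2&=1,\qquad i=1,\ldots,k. \label{eqn:mui}
 \end{align}
Let $Q\subset\CC^{2k+4}$ be the set of solutions of \eqref{eqn:1}, \eqref{eqn:2}, \eqref{eqn:mu0} and \eqref{eqn:mui}. It is
closed and bounded, hence compact. The next lemma is an instance of the convexity argument of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:KN}
The group $G$ acts on $V$ with finite stabilizers, $Q$ is a submanifold of $V$, and $(\xi,w)\mapsto\exp(\xi)\cdot w$ is a
diffeomorphism $\RR^{k+1}\x Q\to V$.
\end{lemma}

\begin{proof}
First we check \eqref{eqn:open} on $Q$. By \eqref{eqn:mui}, $(x,y,e_i)\neq0$. Suppose that $z=u_i=0$ for some $i\geq1$. By
\eqref{eqn:1}, $u_0=0$ and $e_ju_j=0$ for all $j\geq1$. Then \eqref{eqn:mui} gives $\rho\leq1$ and $|e_j|\leq1$ for all $j$.
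So \eqref{eqn:mu0} gives $\ell\leq d+kNm_0<2d$, a contradiction. Thus $Q\subset V$.

Now fix $w\in V$, and let $\xi=(\sigma,\tau_1,\ldots,\tau_k)\in\RR^{k+1}$ be non-zero. We claim that
 \begin{equation}\label{eqn:stable}
 \la\beta_\nu,\xi\ra\leq0\ \text{ whenever }w_\nu\neq0\quad\Longrightarrow\quad\la\beta,\xi\ra<0.
 \end{equation}
Under the hypothesis, $u_j\neq0$ implies $\tau_j\geq0$ (for $j\geq 1$), and $(x,y)\neq0$ implies
$d\cdot\sigma+a\sum m_j\tau_j\leq0$. We have $\sigma\leq0$: this is clear if $z\neq0$, and if $z=0$ then $(x,y)$ and
$u_1,\ldots,u_k$ are non-zero, as in Lemma \ref{lem:free}. Next, $\tau_i\leq d\,|\sigma|$ for each $i$. Indeed, if $e_i\neq0$ then
$m_i\tau_i\leq Nm_0|\sigma|$. If $e_i=0$, then $(x,y)\neq0$, and $u_j\neq0$ for $1\leq j\leq k$, $j\neq i$, by $(*)$; so
$am_i\tau_i\leq d\,|\sigma|$. Therefore
 $$
 \la\beta,\xi\ra=\ell\sigma+\sum\tau_i\leq(kd-\ell)|\sigma|\leq0,
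 $$
and equality would force $\xi=0$. This proves \eqref{eqn:stable}.

Applying \eqref{eqn:stable} to $\pm\xi$, we see that the $\beta_\nu$ with $w_\nu\neq0$ span $\RR^{k+1}$. So the stabilizer of $w$
is finite, and
 $$
 \phi(\xi)=\tfrac12\sum|w_\nu|^2\exp(2\la\beta_\nu,\xi\ra)-\la\beta,\xi\ra
 $$
has positive definite Hessian. By \eqref{eqn:stable}, $\phi$ tends to $+\infty$ along every ray. Hence it has a unique critical
point, which is non-degenerate. The gradient of $\phi$ is $\mu(\exp(\xi)\cdot w)-\beta$. So $\beta$ is a regular value of $\mu|_V$,
and each $\RR^{k+1}$-orbit meets $Q$ exactly once and transversally.
\end{proof}

By Lemmas \ref{lem:free} and \ref{lem:KN},
 $$
 M=Q/K
 $$
is a closed manifold of dimension $2(k+3)-(k+1)-k=5$. The circle $T/K$ acts on it, with orbit map $\pi:M\to X=Q/T=V/G$.
The isotropy group of this action at $[w]$ is isomorphic to the stabilizer of $w$ in $G$. We denote its order by $m(p)$,
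where $p=\pi([w])$.

We use two standard facts.
 \begin{enumerate}
 \item[(R)] Let a compact torus $T$ act by holomorphic isometries on a K\"ahler manifold $(V,\omega)$, with finite stabilizers on a
 level set $Q$ of a moment map. Then $Q/T$ is a K\"ahler orbifold whose K\"ahler form pulls back to $\omega|_Q$. (See
 \cite[Section 3]{HKLR} for free actions; the proof is local and applies in orbifold charts.)
 \item[(BW)] Let $R$ generate a circle action on a closed manifold $M$, and let $\eta$ be an invariant $1$-form with $\eta(R)=1$.
 If $d\eta$ is the pull-back of a K\"ahler form on the orbifold $M/S^1$, then $\eta$ is the contact form of a quasi-regular
 Sasakian structure \cite[Theorem 7.5.2]{BG}.
 \end{enumerate}

\begin{proposition}\label{prop:sasakian}
$M$ has a quasi-regular Sasakian structure.
\end{proposition}

\begin{proof}
In polar coordinates, let $\lambda=\sum r_\nu^2\,d\theta_\nu$. This form is $T$-invariant, and $d\lambda$ is a flat K\"ahler form
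on $\CC^{2k+4}$. On the vector field generated by $\xi\in\operatorname{Lie}T$, the form $\lambda$ takes the value $\la\mu,\xi\ra$,
which equals $\la\beta,\xi\ra$ on $Q$. Hence $\lambda|_Q$ descends to an invariant form $\eta$ on $M$, and $\eta(R)=1$ for the
generator $R$ of $T/K$. By (R), $d\eta$ is the pull-back of a K\"ahler form on $X$. Now apply (BW).
\end{proof}

\section{The fundamental group}\label{sec:pi1}

The argument below is of the same kind as \cite[Lemma 1.5]{N}.

\begin{proposition}\label{prop:pi1}
The manifolds $V$, $Q$ and $M$ are connected and simply connected.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:KN}, and since $K$ is connected, it suffices to treat $V$. Let $V'\subset V$ and $B'\subset B$ be the open sets
where $f\neq0$. The weighted homogeneous polynomial $y^2-x^n$ is a locally trivial fibration over $\CC^*$, with connected fiber
$F=\{y^2-x^n=1\}$. Its pull-back by $f$ is $V'\to B'$. So $V'$ is connected and we have an exact sequence
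 $$
 \pi_1(F)\to\pi_1(V')\to\pi_1(B')\to1.
 $$
The analytic set $V-V'$ has dimension at most $k+2$. Hence $V$ is connected and $\pi_1(V')\to\pi_1(V)$ is onto. Call its kernel $H$.

As $B$ is simply connected, $\pi_1(B')$ is normally generated by the boundaries of small discs transverse to $\{f=0\}$. These discs
lift to $V$ by setting $x=1$, $y=\sqrt{1+f}$. So $H$ maps onto $\pi_1(B')$, and therefore $\pi_1(F)\to\pi_1(V)$ is onto.

Finally, the set $C=\{(x,y)\in\CC^2\,|\,y^2-x^n\in[0,1]\}$ contains $F$, and it is contracted to the origin by
$(x,y)\mapsto(r^2x,r^ny)$, $0\leq r\leq1$. We map $C$ continuously to $V$ by setting $z=e_1=\dots=e_k=1$ and taking for $u_i$ the
real $m_i$-th root of $y^2-x^n-(i+1)$, $0\leq i\leq k$. This sends $F$ homeomorphically onto a fiber of $V'\to B'$.
Thus $\pi_1(F)\to\pi_1(V)$ is also trivial.
\end{proof}

\section{The second homology}\label{sec:homology}

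For $0\leq i\leq k$, let $D_i\subset X$ be the image of $\{u_i=0\}$. These compact sets are disjoint by $(*)$.

\begin{lemma}\label{lem:X}
The following hold.
 \begin{enumerate}
 \item[(i)] $H^j(X,\ZZ)=\ZZ,\,0,\,\ZZ^{k+1},\,0,\,\ZZ$ for $j=0,1,2,3,4$.
 \item[(ii)] Each $D_i$ is homeomorphic to a closed oriented surface of genus $g$.
 \item[(iii)] $m_i$ divides $m(p)$ for $p\in D_i$. With finitely many exceptions, $m(p)=m_i$ on $D_i$ and $m(p)=1$ off $\cup D_i$.
 \end{enumerate}
\end{lemma}

\begin{proof}
We divide $X=V/G$ into strata, and use $G$ to normalize coordinates on each. Here $\ZZ_m$ denotes the $m$-th roots of unity.

(a) $Ez\neq0$. Normalize $z=e_1=\dots=e_k=1$. The equations become
 $$
 u_i^{m_i}=y^2-x^n-(i+1),\qquad i=0,\ldots,k.
 $$
The remaining group is $\ZZ_{m_0}\x\dots\x\ZZ_{m_k}$, whose $i$-th factor acts faithfully on $u_i$ and trivially on all other
coordinates. So the stratum is $\CC^2$, with coordinates $x,y$. It meets $D_i$ in the curve $y^2-x^n=i+1$. We have $m(p)=m_i$
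on this curve, and $m(p)=1$ off these curves.

(b) $z\neq0$ and $e_j=0$, for one $j\in\{1,\ldots,k\}$. Then $u_0^{m_0}=jz^N$. Since $\gcd(m_0,N)=1$, a unique $s$ achieves $z=1$,
$u_0=j^{1/m_0}$. Normalize $u_i=1$ for $1\leq i\leq k$, $i\neq j$, so that $e_i=j-i$. As $y^2=x^n$ and $(x,y)\neq0$, we can use $t_j$
to get $x=y=1$. The coordinate $u_j\in\CC$ is free, and the remaining group $\ZZ_{am_j}$ rotates it faithfully.
So the stratum is $\CC/\ZZ_{am_j}\cong\CC$, and $m(p)=1$ except at the point $u_j=0$.

(c) $z=0$ and $u_0\neq0$. Normalize $u_0=\dots=u_k=1$, so that all $e_i=1$ and $y^2-x^n=1$. The remaining group is $\ZZ_N$.
Since $\gcd(d,N)=1$, it acts as $\ZZ_n\x\ZZ_2$, by $(x,y)\mapsto(\zeta x,\pm y)$. So the stratum is $\CC$, with coordinate $x^n$,
and $m(p)=1$ unless $xy=0$.

(d) $z=u_0=0$. Then all $e_i=0$, and we can normalize $u_1=\dots=u_k=1$ and $x=y=1$. This stratum is a point $q$.

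The $k+1$ strata (b) and (c) are disjoint and closed in $X-\{q\}$. Hence the compact set $X_\infty=X-\CC^2$ is a wedge of $k+1$
two-spheres. The exact sequence relating $H^*_c(\CC^2)$, $H^*(X)$ and $H^*(X_\infty)$ gives (i).

Each $D_i$ has exactly one point in $X_\infty$, namely $q$ if $i=0$, and the point $u_i=0$ of (b) if $i\geq1$. So $D_i$ is the
one-point compactification of $y^2=x^{2g+1}+i+1$, a surface of genus $g$ with one puncture. This gives (ii).

The factor $\ZZ_{m_i}\subset G$ found in (a) fixes all of $\{u_i=0\}$. With the values of $m(p)$ listed above, this gives (iii).
\end{proof}

We now run the Leray spectral sequence as Koll\'ar does in \cite{K1,K}. Lemma \ref{lem:X} makes the computation short.

\begin{proposition}\label{prop:H2}
$H_2(M,\ZZ)\cong\ZZ^k\oplus A$, where $A=\mathop{\oplus}_{i=0}^k\ZZ_{m_i}^{2g}$.
\end{proposition}

\begin{proof}
Let $\cF=R^1\pi_*\ZZ$. The loop traced by the circle action covers the orbit over $p$ exactly $m(p)$ times. Evaluating on these
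loops gives an exact sequence of sheaves
 $$
 0\to\cF\to\ZZ_X\to\cG\to0,
 $$
where $\cG$ has stalks $\ZZ_{m(p)}$. By Lemma \ref{lem:X}(iii), $\cG$ maps onto the direct sum of the constant sheaves $\ZZ_{m_i}$
on the $D_i$, and the kernel has finite support. So $H^j(X,\cG)=\oplus_i H^j(D_i,\ZZ_{m_i})$ for $j\geq1$. As $H^1(X,\ZZ)=0$, we get
 $$
 0\to A\to H^2(X,\cF)\to\ZZ^{k+1}\to\oplus_i\,\ZZ_{m_i}.
 $$
The last group is finite, hence $H^2(X,\cF)\cong\ZZ^{k+1}\oplus A$.

The spectral sequence of $\pi$ has two rows, and so it gives an exact sequence
 $$
 H^3(X,\ZZ)\to H^3(M,\ZZ)\to H^2(X,\cF)\to H^4(X,\ZZ)\to H^4(M,\ZZ).
 $$
The first group is zero by Lemma \ref{lem:X}(i), and the last is $H_1(M,\ZZ)=0$ by Poincar\'e duality.
So $H_2(M,\ZZ)\cong H^3(M,\ZZ)$ is the kernel of a surjection $\ZZ^{k+1}\oplus A\to\ZZ$.
\end{proof}

\section{The second Stiefel-Whitney class}\label{sec:w2}

\begin{proposition}\label{prop:w2}
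$M$ is spin if $a=2$, and non-spin if $a=1$.
\end{proposition}

\begin{proof}
A character $\kappa$ of $K$ defines a complex line bundle $L_\kappa=Q\x_K\CC$ on $M$, and $w_2(L_\kappa)=c_1(L_\kappa)\bmod2$
depends only on $\kappa$ modulo squares. By Lemma \ref{lem:KN}, the quotient of $TV|_Q$ by $K$ is $TM\oplus\RR^{2k+1}$.
By Lemma \ref{lem:smooth}, the normal bundle of $V$ in $\CC^{2k+4}$ is the sum of the lines given by the characters $s^{Nm_0}$ and
$h^N$ of the equations. These are squares, since $N$ is even. So $w_2(M)=w_2(L_\kappa)$, where $\kappa$ is the product of the
characters \eqref{eqn:weights}:
 $$
 \kappa=h^{n+2}s^{m_0+N}\prod_{i=1}^k s^{Nm_0}t_i^{m_i-1}.
 $$
The numbers $n$, $d$, $\ell$ and $m_i$ are odd. Thus, on $K$ and modulo squares,
 $$
 \kappa\equiv hs\equiv(t_1\cdots t_k)^a=s^{-a\ell}\equiv s^a.
 $$
If $a=2$, then $w_2(M)=0$. If $a=1$, consider the circle $\{(s,s^{-\ell},1,\ldots,1)\}\subset K$. Its orbit through a point bounds
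a disc in $Q$, by Proposition \ref{prop:pi1}. This disc projects to a $2$-sphere in $M$ on which $L_s$ has degree $\pm1$.
Hence $w_2(M)\neq0$.
\end{proof}

Propositions \ref{prop:sasakian}, \ref{prop:pi1}, \ref{prop:H2} and \ref{prop:w2} prove Theorem \ref{thm:main2}, and with it
Theorem \ref{thm:main}.

\end{document}
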